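\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{question}{Question}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Bl}{Bl}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\ux}{\underline{x}}

\begin{document}

\title[Automorphisms of Hilbert schemes via the tangent bundle]{Automorphisms of punctual Hilbert schemes via the tangent bundle of the configuration space}
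\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2010]{14J50, 14C05}
\keywords{Punctual Hilbert scheme, Configuration space, Automorphism}

\begin{abstract}
We give a short proof of the theorem of Bansal, Sarkar and Vats on automorphisms of punctual Hilbert schemes which preserve the big diagonal. It covers both their classification for surfaces and their criterion in higher dimension. A K\"unneth computation on the configuration space gives a differential equation for such an automorphism, and solving it gives an explicit formula. We need neither descent to the symmetric power nor the classification of surfaces.
\end{abstract}
\maketitle

\section{Introduction}

\noindent
All varieties in this paper are complex. Let $X$ be a smooth projective variety of dimension $n\geq 2$, and let $m\geq 2$. If $n=2$ or $m\leq 3$, the Hilbert scheme $\Hilb^m(X)$ of length $m$ subschemes is a smooth projective variety \cite{Fog1,Che}. Its non-reduced subschemes form the \emph{big diagonal}. The automorphisms of $\Hilb^m(X)$ coming from $\Aut(X)$ are called \emph{natural}, and they map the big diagonal onto itself. Belmans, Oberdieck and Rennemo \cite{BOR} asked about the converse.

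\begin{question}
Let $X$ be a surface, and if $m=2$ suppose that it is not a product of curves. Must an automorphism of $\Hilb^m(X)$ which preserves the big diagonal be natural?
\end{question}

Positive answers were obtained for K3 surfaces \cite{BS}, Enriques surfaces \cite{Ha1}, many rational surfaces \cite{Ha2}, and surfaces which are weak Fano or of general type \cite{BOR}. Sasaki \cite{Sas} and Girardet \cite{Gir} found counterexamples among abelian surfaces. The complete answer is due to Bansal, Sarkar and Vats. As in their paper, a surface is \emph{in class $\mathcal C$} if it is a quotient $(D\times Y)/G$, with $D$ an elliptic curve, $Y$ a smooth projective curve of genus at least $2$, and $G$ a finite group of translations of $D$ which also acts on $Y$, the action on the product being diagonal.

\begin{maintheorem}[{\cite[Theorem A]{BSV}}]\label{A}
\leavevmode
\begin{enumerate}
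\item For a smooth projective surface $X$ and $m\geq 2$, a non-natural automorphism of $\Hilb^m(X)$ preserving the big diagonal exists precisely in the following cases:
\begin{enumerate}
\item $X$ is a product of two curves and $m=2$;
\item $X$ is abelian and isogenous to $E\times E$ for an elliptic curve $E$;
\item $X$ is abelian and simple, and $\End(X)\otimes\Q$ is neither $\Q$ nor an imaginary quadratic field;
\item $X$ is in class $\mathcal C$, and the base $C$ of its Iitaka fibration has a non-constant map to the general fibre $E$.
\end{enumerate}
\item Let $m\in\{2,3\}$, and let $X$ be smooth projective of dimension at least $3$, with $H^1(X,\mathcal O_X)=0$ or with $K_X$ ample. When $m=2$, let $X$ be indecomposable. Then the automorphisms of $\Hilb^m(X)$ preserving the big diagonal are all natural.
\end{enumerate}
\end{maintheorem}

The proof in \cite{BSV} first descends the automorphism to the symmetric power $S^mX$. That step has three cases, which use varieties with two projective bundle structures, the fibres of the Hilbert--Chow morphism, and free divisors. Surfaces are then treated according to their Albanese and Kodaira dimensions, using the Enriques--Kodaira classification and Fong's description of their connected automorphism groups \cite{Fon}. Sarkar has since shown that the big diagonal is automatically preserved unless $X$ is a K3 or abelian surface, and has extended part (2) to more varieties \cite{Sar1,Sar2}. Those papers build on \cite{BSV}, and we know of no other proof of the whole of Theorem \ref{A}.

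Our aim is to replace both the descent and the case analysis by one computation. Suppose that an abelian variety $A$ acts faithfully on $X$, and let $h:X\to A$ be any morphism. Define the \emph{twist} $t_h:\Hilb^m(X)\to\Hilb^m(X)$ by
\[
t_h(Z)=s_h(Z)\cdot Z,\qquad s_h(Z)=\sum_{x\in Z}h(x)\in A,
\]
where points are counted with multiplicity.

\begin{maintheorem}\label{B}
Let $X$ be a smooth projective variety of dimension $n\geq2$, and let $m\geq 2$, with $n=2$ or $m\leq 3$. Consider the condition
\begin{equation}\tag{V}\label{V}
H^0(X,T_X)=0\quad\text{or}\quad H^0(X,\Omega_X)=0.
\end{equation}
If $m=2$, assume that $X$ is indecomposable, and that $n=2$ or \eqref{V} holds. Then every automorphism of $\Hilb^m(X)$ preserving the big diagonal is a natural automorphism followed by a twist. Under \eqref{V} it is natural.
\end{maintheorem}

Here is the idea. We discard the big diagonal and lift the automorphism to an automorphism $\Phi$ of the space of $m$ distinct ordered points. By the theorems of Hartogs and K\"unneth, the off-diagonal blocks of an endomorphism of the tangent bundle of this space are built from global vector fields and $1$-forms on $X$. Applied to the pullbacks under $\Phi$ of the coordinate projectors, this shows that moving $x_2$ can only move $\Phi_1(\ux)$ along global vector fields. Integration then gives the twist. Once Theorem \ref{B} is known, the list (b)--(d) comes from asking when an endomorphism $1+m\lambda$ of $A$ is invertible.

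Several ingredients have precedents. Lifting by means of a wreath product is the method of \cite{BOR}. We prove a variant of their group-theoretic lemma with a weaker hypothesis, and this lets us skip the descent. The decomposition of the tangent or cotangent bundle of a product is used to study automorphisms in \cite{BHPS,BOR}, under positivity assumptions. Maps which move a configuration by an automorphism depending on that configuration are familiar for curves \cite{Lin,Fel,CS}. The examples in (a)--(d) are those of \cite{BOR,Ha2,Sas,Gir,BSV}, with (b)--(d) rewritten as twists. For earlier descriptions of all the automorphisms in the surface case, see the last remark of \cite{BSV}, and \cite[Theorem 5.1]{Sar1} as reported in \cite[\S1]{Sar2}. None of these results is assumed below.

The lift is constructed in \S3. Theorem \ref{B} and Theorem \ref{A}(2) are proved in \S4, and Theorem \ref{A}(1) in \S5.

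\section{Notations and conventions}

\begin{itemize}
\item Throughout, $X$ is smooth projective of dimension $n\geq2$, $m\geq 2$, and $n=2$ or $m\leq3$. We call $X$ \emph{indecomposable} if it is not a product of two varieties of positive dimension. We work analytically, and use Chow's theorem and GAGA without comment.
\item $B\subset\Hilb^m(X)$ is the big diagonal and $U$ is its complement. We write $F\subset X^m$ for the set of tuples $\ux=(x_1,\dots,x_m)$ with distinct entries, and $p_i:F\to X$ for the projections. Thus $U=F/S_m$, and $X^m\setminus F$ has codimension $n\geq2$. For $\Phi:F\to F$ we put $\Phi_i=p_i\circ\Phi$.
\item We have $\Hilb^2(X)=\Bl_\Delta(X^2)/S_2$, where $\Delta$ is the diagonal. So $B$ is an irreducible divisor if $m=2$. This is also true if $n=2$ \cite{Fog2}.
\item The \emph{rigidity lemma} \cite[\S4]{Mum} says that a morphism of varieties $V\times W\to W'$, with $V$ complete, factors through $W$ as soon as it contracts one slice $V\times\{w\}$.
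\item By Albert and Shimura, the endomorphism algebra of a simple abelian surface is $\Q$, a quadratic field, a quartic CM field, or an indefinite quaternion division algebra over $\Q$; see \cite[\S21]{Mum} and \cite[\S4]{Shi}.
\item Let $X=(D\times Y)/G$ be in class $\mathcal C$, and let $G_0\subset G$ be the kernel of the action on $Y$. As $G$ acts freely on $D\times Y$, we have $H^0(X,kK_X)=H^0(Y,kK_Y)^G$. So the Iitaka fibration is $X\to C=Y/G$. Its general fibre is $E=D/G_0$, and $E$ acts faithfully on $X$ over $C$ by translating the first factor.
\end{itemize}

\section{Lift of automorphisms}

The goal of this section is the following statement.

\begin{theorem}\label{lift}
If $\phi$ is an automorphism of $\Hilb^m(X)$ with $\phi(B)=B$, then $\phi|_U$ lifts to an $S_m$-equivariant biholomorphism $\Phi$ of $F$.
\end{theorem}

We need one lemma on groups.

\begin{lemma}\label{group}
Let $\Gamma$ be a group and $\psi$ an automorphism of the wreath product $P=\Gamma^m\rtimes S_m$. If $m=2$, assume that $\psi$ fixes the transposition $\sigma\in S_2$. Then $\psi(\Gamma^m)=\Gamma^m$.
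\end{lemma}

\begin{proof}
Let $\rho:P\to S_m$ be $\psi$ followed by the projection. Since $\psi(\Gamma^m)$ and $\Gamma^m$ have the same finite index, it is enough to show that the normal subgroup $K=\rho(\Gamma^m)$ of $S_m$ is trivial.

\underline{Case 1}: $m\geq3$. The images $H_1,\dots,H_m$ of the factors of $\Gamma^m$ generate $K$, are normal in $K$, commute with one another, and are conjugate in $S_m$. If $K$ is the alternating or the symmetric group, its normal subgroups are normal in $S_m$. Then $K=H_1=H_2$, so $K$ is abelian. Hence, if $K\neq1$, then $m=3$ and $K$ is cyclic of order $3$, or $m=4$ and $K$ is the Klein group.

In both cases the surjection $S_m\to S_m/K$ induced by $\rho|_{S_m}$ has kernel $K$, the only normal subgroup of that order. As $K$ is transitive, the stabilizer $S_{m-1}$ of $1$ still surjects onto $S_m/K$. So $K$ and $\rho(S_{m-1})$ generate $S_m$. Both centralize $H_1$, whence $H_1=1$ and $K=1$.

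\underline{Case 2}: $m=2$. Let $\rho$ take values in $\{\pm1\}$, and put $\varepsilon(g)=\rho(g,1)=\rho(1,g)$. For $g\in\Gamma$, the element $\psi(g,g)$ lies in $\Gamma^2$ and commutes with $\sigma$. It therefore has the form $(k,k)=((k,1)\sigma)^2$. Applying $\psi^{-1}$ gives $(g,g)=z^2$ with $\rho(z)=-1$. If $z=(c,d)$, then $g=c^2$ and $\varepsilon(g)=1$. If $z=(c,d)\sigma$, then $g=cd$ and $\varepsilon(g)=\rho(z)\rho(\sigma)=1$. So $K=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lift}]
Let $\Gamma=\pi_1(X)$ and let $W\subset X$ be a coordinate ball. Removing an analytic subset of codimension at least $2$ from a manifold does not change its fundamental group. So $\pi_1(F)=\Gamma^m$, and the $S_m$-invariant set $F\cap W^m$ is simply connected. Using this set as a base point, we get $\pi_1(U)=\Gamma^m\rtimes S_m$, where $S_m$ is the fundamental group of $(F\cap W^m)/S_m$. Let $\psi$ be the automorphism of $\pi_1(U)$ induced by $\phi$. It is defined up to inner automorphisms.

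Suppose that $m=2$ or $n=2$. Then $B$ is an irreducible divisor, so its meridians form one conjugacy class, and $\psi$ preserves this class. In the coordinates of $W$, the disc
\[
t\longmapsto\{(\sqrt t,0,\dots,0),\ (-\sqrt t,0,\dots,0),\ x_3,\dots,x_m\}
\]
meets $B$ transversally at $t=0$. Thus the class is that of a transposition $\sigma\in S_m$, and we may assume $\psi(\sigma)=\sigma$.

In all cases Lemma \ref{group} now shows that $\phi|_U$ lifts to a biholomorphism $\Phi$ of $F$. Up to an inner automorphism, conjugation by $\Phi$ acts on the deck group $S_m=\pi_1(U)/\Gamma^m$ as $\psi$ does. This action is inner. Indeed, that is automatic for $m\neq6$, and for $m=6$ we have $n=2$, so the class of transpositions is preserved. After composition with a permutation, $\Phi$ is equivariant.
\end{proof}

\section{Automorphisms of configuration spaces of varieties}

Here we prove Theorem \ref{B} and deduce Theorem \ref{A}(2). Let $\fg=H^0(X,T_X)$, and let $\fz$ be the centre of this Lie algebra. By Hartogs' theorem, holomorphic tensors on $F$ extend to $X^m$. The K\"unneth formula therefore gives
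\[
H^0(F,T_F)=\fg^{\oplus m},\qquad H^0(F,\Omega_F)=\bigoplus_j p_j^*H^0(X,\Omega_X),
\]
and
\begin{equation}\label{kunneth}
\Hom_F(p_j^*T_X,\,p_i^*T_X)=
\begin{cases}
\End(T_X)& \text{if } i=j,\\
\fg\otimes H^0(X,\Omega_X)& \text{if } i\neq j.
\end{cases}
\end{equation}
The first lemma finds a differential equation for $\Phi$, and the second solves it. We write $\partial_2$ for the differential in the variable $x_2$.

\begin{lemma}\label{equation}
Under the assumptions of Theorem \ref{B}, let $\Phi$ be an equivariant biholomorphism of $F$. After possibly composing $\Phi$ with the transposition when $m=2$, there is a $\fz$-valued $1$-form $\theta\in\fz\otimes H^0(X,\Omega_X)$ such that
\begin{equation}\label{ode}
\partial_2\Phi_1(\xi)=\theta(\xi)\big|_{\Phi_1(\ux)}\qquad\text{for all }\ux\in F,\ \xi\in T_{x_2}X.
\end{equation}
\end{lemma}

\begin{proof}
Let $R\subset\End(T_F)$ be the algebra of endomorphisms whose Lie derivative along every global vector field is zero. It contains the projectors $e_1,\dots,e_m$ of $T_F=\bigoplus p_i^*T_X$. Being intrinsic to $F$, it also contains $f_i=\Phi^*e_i=(d\Phi)^{-1}e_i\,d\Phi$. The $f_i$ are orthogonal idempotents with sum $1$, and $S_m$ permutes them as it permutes the $e_i$. Moreover $\ker d\Phi_i=\ker f_i$ and $d\Phi_i=d\Phi_i\circ f_i$.

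Let $I\subset\End(T_F)$ be the span of the tensors $w\otimes\eta$, with $w$ in the centre $\fz^{\oplus m}$ of $H^0(F,T_F)$ and $\eta\in H^0(F,\Omega_F)$. It is a right ideal. Also $RI\subset I$, since $[v,rw]=r[v,w]$ for $r\in R$ and global fields $v,w$.

For $r\in R$ and $i\neq j$, use \eqref{kunneth} to write $e_ire_j=\sum_k v_k\otimes\omega_k$ with the $\omega_k$ linearly independent. Its Lie derivative along a field $v\in\fg$ on the $i$-th factor is $\sum_k[v,v_k]\otimes\omega_k$. This vanishes, so $v_k\in\fz$ and $e_ire_j\in I$. Hence
\begin{equation}\label{congruence}
re_2\equiv e_2re_2 \pmod I\qquad\text{for all } r\in R.
\end{equation}

\underline{Claim}: $f_1e_2\in I$, possibly after composing $\Phi$ with the transposition when $m=2$.

The claim implies the lemma. Indeed, multiplying on the right by $e_2$, we can then write $f_1e_2=\sum_k w_k\otimes p_2^*\omega_k$ with each $w_k$ central. The field $\Phi_*w_k$ is again central; let $v_k\in\fz$ be its first component. Then
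\[
d\Phi_1\circ e_2=d\Phi_1\circ f_1e_2=\sum_k (v_k\circ\Phi_1)\otimes p_2^*\omega_k,
\]
which is \eqref{ode} for $\theta=\sum_k v_k\otimes\omega_k$. We now prove the claim.

\underline{Case 1}: $m\geq3$. By \eqref{kunneth}, $e_2f_1e_2$ is pulled back from the second factor, so the transposition $(1\,3)$ fixes it. This says that $e_2f_1e_2=e_2f_3e_2$. By \eqref{congruence}, $f_1e_2\equiv f_3e_2$. Multiplying on the left by $f_1$ gives $f_1e_2\equiv0$.

\underline{Case 2}: $m=2$. The transposition takes $f_1$ to $f_2=1-f_1$. So by \eqref{kunneth}, at a point $(x,y)\in F$,
\[
f_1=\begin{pmatrix}\alpha(x)&\delta(x,y)\\-\delta(y,x)&1-\alpha(y)\end{pmatrix},
\qquad \alpha\in\End(T_X),\quad \delta\in\fg\otimes H^0(X,\Omega_X).
\]
The block $e_2f_2e_2$ is $\alpha(y)$, and $f_1(e_2f_2e_2)\equiv f_1f_2e_2=0$ by \eqref{congruence}. If $\alpha$ is invertible, the claim follows on multiplying on the right by $\alpha(y)^{-1}$. Composing $\Phi$ with the transposition replaces $\alpha$ by $1-\alpha$, so we are also done if $1-\alpha$ is invertible.

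Suppose that neither is invertible. We show that $X$ is then a product, contrary to assumption. The functions $\det\alpha$ and $\det(1-\alpha)$ are constant, so $0$ and $1$ are eigenvalues of $\alpha$ at every point. The equation $f_1^2=f_1$ gives
\begin{equation}\label{idempotent}
\delta(x,y)\delta(y,x)=\alpha(x)^2-\alpha(x),\qquad \alpha(x)\delta(x,y)=\delta(x,y)\alpha(y).
\end{equation}
Under \eqref{V} we have $\delta=0$, and so $\alpha^2=\alpha$. If $n=2$, then $\alpha^2=\alpha$ by Cayley--Hamilton. In that case \eqref{idempotent} shows that $\delta$ respects the two eigenline bundles of $\alpha$, and that its two components satisfy $\delta_i(x,y)\delta_i(y,x)=0$. These components are sections of line bundles on the connected manifold $F$, so again $\delta=0$.

Thus $T_X=L_0\oplus L_1$, where $L_i=\ker(\alpha-i)\neq0$, and
\[
\ker d\Phi_2=\ker f_2=p_1^*L_1\oplus p_2^*L_0.
\]
For every $y$, the differential of $\Phi_2(\,\cdot\,,y)$ on $X\setminus\{y\}$ has kernel $L_1$. By the constant rank theorem $L_1$ is integrable, and for a leaf $Y_1$ the connected set $Y_1\setminus\{y\}$ is a component of a fibre, hence a closed submanifold of $X\setminus\{y\}$. As $y$ is arbitrary, $Y_1$ is a closed submanifold of $X$. The same holds for a leaf $Y_0$ of $L_0$.

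These two leaves are transverse, so $S=(Y_1\times Y_0)\cap\Delta$ is finite. Now $(Y_1\times Y_0)\setminus S$ is a closed connected $n$-dimensional submanifold of $F$ tangent to $\ker d\Phi_2$. Each fibre $\Phi_2^{-1}(z)$ is mapped isomorphically by $\Phi_1$ onto the connected manifold $X\setminus\{z\}$. So $(Y_1\times Y_0)\setminus S$ is one such fibre. Sending $S$ to $z$ extends this isomorphism continuously, hence holomorphically, to a finite birational morphism $Y_1\times Y_0\to X$. As $X$ is normal, $X\cong Y_1\times Y_0$.
\end{proof}

\begin{lemma}\label{solution}
Let $\Phi$ be an equivariant biholomorphism of $F$ satisfying \eqref{ode}. Then there are an abelian variety $A$ acting faithfully on $X$, a morphism $h:X\to A$ and $\tau\in\Aut(X)$ such that
\begin{equation}\label{formula}
\Phi_i(\ux)=\bigl(h(x_1)+\dots+h(x_m)\bigr)\cdot\tau(x_i)\qquad\text{for all } i.
\end{equation}
If $\theta=0$, then $A=0$.
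\end{lemma}

\begin{proof}
The fields in $\fz$ commute, so their time-one flows define a homomorphism $\exp:\fz\to\Aut(X)$. Let $\ux\in F$, and let $\gamma$ be a smooth path in $X$ from $x_2$ to a point $y$, avoiding the other $x_j$. Then
\begin{equation}\label{transport}
\Phi_1(x_1,y,x_3,\dots,x_m)=\exp\Bigl(\int_\gamma\theta\Bigr)\cdot\Phi_1(\ux).
\end{equation}
Indeed, as the endpoint moves along $\gamma$, both sides solve the equation $z'(t)=\theta(\gamma'(t))|_{z(t)}$ with the same initial value.

The form $\theta$ is closed, and each class $c\in H_1(X,\Z)$ is represented by a loop $\gamma$ of this kind. So $\exp(\int_c\theta)$ fixes $\Phi_1(\ux)$ for every $\ux$. Since $\Phi_1$ is surjective, $\exp(\int_c\theta)$ is the identity. View $\theta$ as a linear map $H^0(X,\Omega_X)^*\to\fz$. We have shown that $\exp\circ\,\theta$ defines a holomorphic action on $X$ of
\[
\Alb(X)=H^0(X,\Omega_X)^*/H_1(X,\Z).
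\]
Let $A$ be the quotient of $\Alb(X)$ by the kernel of this action, and let $h:X\to A$ be induced by an Albanese map. Then $\exp(\int_\gamma\theta)=h(y)-h(x_2)$.

By \eqref{transport}, the point $\bigl(-\sum_j h(x_j)\bigr)\cdot\Phi_1(\ux)$ does not depend on $x_2$. By equivariance it is symmetric in $x_2,\dots,x_m$. As $p_1:F\to X$ is a surjective submersion with connected fibres, this point equals $\tau(x_1)$ for a holomorphic map $\tau:X\to X$. Equivariance now gives \eqref{formula}. Finally $\tau$ is injective, because $\Phi_1(\ux)\neq\Phi_2(\ux)$ on $F$. An injective holomorphic self-map of a compact connected manifold is an automorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $\phi$ preserve $B$. By Theorem \ref{lift} and Lemmas \ref{equation} and \ref{solution}, we have $\phi(Z)=t_{h\circ\tau^{-1}}(\tau(Z))$ for all $Z\in U$, and hence for all $Z$, as $U$ is dense. Under \eqref{V} we have $\theta=0$, so $\phi(Z)=\tau(Z)$.
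\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(2)]
If $H^1(X,\mathcal O_X)=0$, then $H^0(X,\Omega_X)=0$ by Hodge symmetry. If $K_X$ is ample, then $H^0(X,T_X)=H^0(X,\Omega_X^{n-1}\otimes K_X^{-1})=0$ by Kodaira--Akizuki--Nakano vanishing. So \eqref{V} holds and Theorem \ref{B} applies.
\end{proof}

\section{Automorphisms of Hilbert schemes of surfaces}

It remains to decide which twists are non-natural automorphisms. Let an abelian variety $A$ act faithfully on $X$, and let $h:X\to A$ be a morphism. The rigidity lemma has two consequences. First, all stabilizers are finite, since an abelian subvariety which fixes one point acts trivially. Second, $h(a\cdot x)-h(x)$ does not depend on $x$, so
\[
h(a\cdot x)=h(x)+\lambda(a)\qquad\text{for some }\lambda\in\End(A).
\]
Put $u=1+m\lambda$. Clearly $t_h^{-1}(B)=B$.

\begin{lemma}\label{twist}
\leavevmode
\begin{enumerate}
\item[(i)] $t_h$ is an automorphism if and only if $u\in\End(A)^\times$.
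\item[(ii)] $t_h$ is a natural automorphism if and only if either $h$ is constant, or $m=2$, $\lambda=-1$ and $A$ acts transitively.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $t_h(a\cdot Z)=u(a)\cdot t_h(Z)$ and $s_h\circ t_h=u\circ s_h$. So if $u$ is a unit, then $Z\mapsto(-u^{-1}s_h(Z))\cdot Z$ is inverse to $t_h$. Conversely, if $t_h$ is injective, then $\ker u$ fixes every $Z$ and so is trivial. Thus $u$ is a unit.

(ii) Suppose that $t_h$ is induced by $\tau\in\Aut(X)$. As $X^m$ is irreducible, there is one index $k$ such that $(\sum_j h(x_j))\cdot x_1=\tau(x_k)$ on all of $X^m$. If there is an index $j\notin\{1,k\}$, varying $x_j$ shows that each difference $h(y)-h(y')$ fixes every $x_1$, so $h$ is constant. Otherwise $m=k=2$ and $(h(x)+h(y))\cdot x=\tau(y)$ for all $x,y$. Then $A$ is transitive, and replacing $x$ by $a\cdot x$ gives $\lambda=-1$.

Conversely, a constant $h$ gives a natural automorphism. In the other case we may identify $X$ with $A$ and write $h(x)=c-x$. Then $t_h$ is induced by $x\mapsto 2c-x$.
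\end{proof}

The next two lemmas are standard; the first is Minkowski's.

\begin{lemma}\label{minkowski}
If $u=1+m\lambda$ has finite order, then either $\lambda=0$, or $m=2$ and $-\lambda$ is idempotent.
\end{lemma}

\begin{proof}
On $H_1(A,\mathbb C)$, the endomorphism $\lambda$ is diagonalizable with eigenvalues $(\zeta-1)/m$, where $|\zeta|=1$. These have absolute value less than $1$, unless $m=2$ and $\zeta=-1$. The characteristic polynomial is integral, so the product of the nonzero eigenvalues is a nonzero integer. Hence a nonzero eigenvalue occurs only for $m=2$, and equals $-1$.
\end{proof}

\begin{lemma}\label{units}
For an abelian surface $X$, the group $\End(X)^\times$ is infinite exactly in cases (b) and (c) of Theorem \ref{A}.
\end{lemma}

\begin{proof}
In case (b), $\End(X)\otimes\Q$ contains $M_2(\Q)$. So $\End(X)$ contains some $\nu\neq0$ with $\nu^2=0$, and $1+\nu$ is a unit of infinite order. In case (c), the list in \S2 shows that $\End(X)\otimes\Q$ contains a real quadratic field. This field meets $\End(X)$ in an order, which has infinitely many units.

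Otherwise $X$ is isogenous to a product of two non-isogenous elliptic curves, or $X$ is simple and (c) fails. Then $\End(X)\otimes\Q$ is a product of at most two fields, each $\Q$ or imaginary quadratic, and its orders have finitely many units.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(1)]
We begin with the examples.

In case (a), the involution $((y,z),(y',z'))\mapsto((y,z'),(y',z))$ of $X^2$ commutes with $S_2$ and fixes $\Delta$ pointwise. So it acts on $\Bl_\Delta(X^2)/S_2$, preserving $B$. This action is non-trivial but fixes the support of every non-reduced subscheme, so it is not natural.

In cases (b) and (c), the kernel of $\End(X)^\times\to(\End(X)/m)^\times$ is infinite by Lemma \ref{units}. Choose $u=1+m\lambda\neq\pm1$ in it, and take $A=X$ and $h=\lambda$. In case (d), take $A=E$ and let $h$ be the non-constant composite $X\to C\to E$, so that $\lambda=0$. In all three cases $t_h$ is a non-natural automorphism by Lemma \ref{twist}.

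For the converse, suppose that (a) fails and that some non-natural automorphism preserves $B$. By Theorem \ref{B}, some twist $t_h$ is a non-natural automorphism. So $u$ is a unit and $h$ is not constant. As stabilizers are finite, $A$ has dimension $1$ or $2$.

\underline{Case 1}: $\dim A=2$. The action is transitive and faithful, so $X\cong A$, and $\lambda\neq0$ because $h$ is not constant. Suppose that $u$ has finite order. By Lemma \ref{minkowski}, $m=2$ and $-\lambda$ is idempotent, and $\lambda\neq-1$ by Lemma \ref{twist}(ii). Then $A=\operatorname{im}(\lambda)\times\operatorname{im}(1+\lambda)$ is a product of curves, which we have excluded. So $u$ has infinite order, and (b) or (c) holds by Lemma \ref{units}.

\underline{Case 2}: $\dim A=1$. Now $\End(A)$ is a domain with finitely many units. By Lemma \ref{minkowski}, either $\lambda=0$, or $m=2$ and $\lambda=-1$. In the latter case the action map $A\times h^{-1}(0)\to X$ has the inverse $x\mapsto(-h(x),\,h(x)\cdot x)$, and (a) holds. So $\lambda=0$, that is, $h$ is $A$-invariant.

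We next write $X$ as a quotient of a product, by the usual argument for this case of the Nishi--Matsumura theorem. Pulling back an ample line bundle along the orbit maps $a\mapsto a\cdot x$ gives an $A$-equivariant morphism $q:X\to\Pic^d(A)$ with $d>0$. The action of $A$ on $\Pic^d(A)$ by pullback under translations is transitive, with finite stabilizer $A[d]$. So by generic smoothness every fibre of $q$ is a smooth curve. Let $Y$ be a connected component of a fibre, and let $G\subset A[d]$ be its stabilizer. An element of $A$ taking one point of $Y$ into $Y$ preserves the fibre, and so lies in $G$. Hence the non-empty fibres of
\[
A\times Y\longrightarrow X,\qquad (a,y)\longmapsto(-a)\cdot y,
\]
are the orbits of the diagonal action of $G$. The induced morphism $(A\times Y)/G\to X$ of smooth projective surfaces is injective, and hence an isomorphism.

Being $A$-invariant, $h$ induces a non-constant map $Y/G\to A$. So $Y/G$ and $Y$ have positive genus. If $Y$ has genus at least $2$, then (d) holds, since $E$ is a quotient of $A$ by a finite group. If $Y$ has genus $1$, then so does $Y/G$, and $G$ acts on $Y$ by translations. Then $X$ is an abelian surface on which $A$ acts by translations. Enlarging $A$ to the group of all translations does not change $t_h$, and Case 1 applies.
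\end{proof}

\begin{remark}
The same proofs give Theorems \ref{A} and \ref{B} for arbitrary automorphisms of $S^mX$, with no bound on $m$ when $n\geq 3$. In particular they give \cite[Theorem D]{BSV}. Indeed, the examples above act on $S^mX$, and naturality can be tested on $U$. In the other direction, we used only that $\phi$ preserves $U$ and the conjugacy class of $\sigma$ in $\pi_1(U)$. An automorphism of $S^mX$ preserves the singular locus $S^mX\setminus U$. This locus is irreducible, so some cycle of type $(2,1,\dots,1)$ is sent to another one. The local fundamental group of $U$ at such a cycle has order $2$ and is generated by a conjugate of $\sigma$, so the class of $\sigma$ is preserved.
\end{remark}

\end{document}
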